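\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\FI}{\mathscr{FI}}
\newcommand{\OI}{\mathscr{OI}}
\newcommand{\FS}{\mathscr{FS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
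\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title[An equivariant Hilbert basis theorem]{Degree-Wise Coherence and an Equivariant Hilbert Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if Hilbert's basis theorem holds for an algebra $R$, in the sense that tensoring with $R$ preserves Noetherian modules, then it holds up to symmetry for the infinite tensor power of $R$. No commutativity, grading, or theory of leading terms is assumed. The result is proven for a generalization of $\FI_G$ in which the group is replaced by a linear category together with a module over it. It contains Cohen's theorem on symmetric ideals, Higman's lemma, and the Noetherian property of $\FI$, $\FI_d$ and $\FI_G$. It also applies to polycyclic group rings, finitely generated Noetherian PI algebras, and Sklyanin algebras. The key step is to show that Noetherian modules are degree-wise coherent. As an application, we extend the Noetherian theorem of Sam and Snowden for $G$-surjections from finite groups to polycyclic-by-finite groups.
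\end{abstract}

\maketitle

\section{Introduction}

Write $\FI$ for the category of the sets $[n]=\{1,\ldots,n\}$ and the injections between them. For a group $G$, the category $\FI_G$ is obtained by attaching an element of $G$ to each point in the source of an injection. Since the work of Church, Ellenberg and Farb \cite{CEF}, modules over these categories have been the basic objects of representation stability. Most of their applications depend on the \textbf{Noetherian property}, which says that finite generation passes to submodules. It was proven for $\FI$ over a Noetherian ring in \cite{CEFN}, and Sam and Snowden determined when it holds for $\FI_G$.

\begin{theorem}[\cite{SS2}]\label{ss}
Let $\Lambda$ be a ring. The Noetherian property holds for $\FI_G$-modules over $\Lambda$ if and only if $\Lambda[G^n]$ is left Noetherian for every $n$. In particular, it holds if $\Lambda$ is left Noetherian and $G$ is polycyclic-by-finite.
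\end{theorem}

An older theorem of the same kind is due to D.~E.~Cohen. It was found again by Aschenbrenner and Hillar, and by Hillar and Sullivant, and it was extended to modules by Nagel and R\"omer \cite{NR}.

\begin{theorem}[\cite{C1,C2,AH,HS}]\label{cohen}
Let $R$ be a finitely generated commutative algebra over a field. The ideals of $R^{\otimes\infty}$ which are stable under the infinite symmetric group satisfy the ascending chain condition.
\end{theorem}

Every proof of Theorem \ref{cohen} that we know passes to leading monomials, and then shows that the monomials are well-quasi-ordered. This approach was made into a general theory in \cite{SS1}, and it has been carried over to other symmetries of polynomial rings in \cite{LS} and \cite{LPY}. It requires a suitable supply of monomials, which a noncommutative Noetherian algebra need not come with. The purpose of this paper is to show that the monomials are unnecessary. Theorems \ref{ss} and \ref{cohen} are two cases of one statement, whose only input is the conclusion of the ordinary Hilbert basis theorem.

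Fix a commutative Noetherian ring $k$. Let $\C$ be a $k$-algebra, or more generally a small $k$-linear category, and let $E$ be a $\C$-module. We define a category $\FI_{\C,E}$ whose objects are words in the objects of $\C$. Its morphisms are spanned by injections which carry a morphism of $\C$ at each point of the source, and an element of $E$ at each point outside the image (see Definition \ref{maindef}). Order-preserving injections give a subcategory $\OI_{\C,E}$. Three cases are familiar:
\begin{enumerate}
\item for $\C=kG$ and the trivial module $E=k$, we obtain $\FI_G$-modules;
\item for $\C=k$ and $E=k^d$, we obtain the $\FI_d$-modules of \cite{SS1};
\item for an algebra $R$ and $\C=E=R$, we obtain modules over the $\FI$-algebra $[n]\mapsto R^{\otimes n}$.
\end{enumerate}

We call $E$ \textbf{Hilbertian} if the external tensor product $E\boxtimes N$ is Noetherian for every Noetherian module $N$ over every $k$-algebra. We call $\C$ Hilbertian if its finitely generated modules are. Hilbert's basis theorem, in its form for modules, is the statement that $k[x]$ is Hilbertian.

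Following Ramos \cite{R}, a module is \textbf{degree-wise coherent} if it has a presentation with generators and relations in bounded degrees. Our main result is the following.

\begin{thmab}\label{A}
Let $\C$ be any small $k$-linear category, and let $E$ be a Hilbertian $\C$-module. Let $V$ be a module over $\FI_{\C,E}$ or $\OI_{\C,E}$, with arbitrary coefficients, which is generated in finite degree. Then $V$ is Noetherian if and only if each of its graded pieces $V_n$ is Noetherian. In this case $V$ is degree-wise coherent.
\end{thmab}

The trivial module of any group is Hilbertian, and this case gives Theorem \ref{ss}. It is not enough to assume that $E$ is Noetherian: Proposition \ref{sharp} gives a cyclic module which is not Noetherian, although $E$ and all of the graded pieces are. Theorem \ref{A} leads to an exact criterion.

\begin{thmab}\label{B}
The category $\FI_{\C,E}$ is Hilbertian if and only if $\C$ is Hilbertian and $E$ is finitely generated. The same is true of $\OI_{\C,E}$.
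\end{thmab}

Since the hypothesis and the conclusion have the same form, the construction can be iterated. For algebras we obtain a noncommutative version of Theorem \ref{cohen}.

\begin{thmab}\label{Cthm}
Let $R$ be a Hilbertian $k$-algebra, and let $\Lambda$ be a left Noetherian $k$-algebra. Then finitely generated modules over the $\FI$-algebra $[n]\mapsto\Lambda\otimes R^{\otimes n}$ are Noetherian, and the symmetric left ideals of $\Lambda\otimes R^{\otimes\infty}$ satisfy the ascending chain condition. This applies to:
\begin{enumerate}
\item group algebras of polycyclic-by-finite groups;
\item iterated skew polynomial rings over $k$, Weyl algebras, and enveloping algebras of Lie algebras which are finitely generated $k$-modules;
\item finitely generated left Noetherian PI algebras over a field;
\item twisted homogeneous coordinate rings of $\sigma$-ample line bundles, and the Sklyanin algebras of dimensions three and four.
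\end{enumerate}
\end{thmab}

For Weyl and enveloping algebras over a field, one could also reduce to the commutative case by passing to an associated graded ring. We know of no such reduction for the last two families.

The second category considered in \cite{SS2} is the category $\FS_G$ of $G$-surjections. Sam and Snowden treat it only for finite groups. Our last theorem gives it the same scope as the second half of Theorem \ref{ss}.

\begin{thmab}\label{Dthm}
Let $G$ be a polycyclic-by-finite group. Then finitely generated $\FS_G^{\op}$-modules over any left Noetherian ring are Noetherian.
\end{thmab}

We do not settle the conjecture, recalled in \cite{R}, that the condition in Theorem \ref{ss} forces $G$ to be polycyclic-by-finite.

In \cite{R}, degree-wise coherence serves as a substitute for the Noetherian property. Ramos proves that an $\FI_G$-module $V$ generated in finite degree is degree-wise coherent exactly when its torsion is bounded. This is a condition on the kernel of the map from $V$ to its shift $\Sigma V$. We use coherence to \emph{prove} the Noetherian property. In our setting the map becomes $E\boxtimes V\to\Sigma V$. If $V$ is Noetherian, then the kernel is finitely generated because $E$ is Hilbertian, and an induction shows that $V$ is degree-wise coherent. We then apply this to the quotient by a submodule which is maximal among those that are not finitely generated.

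The ingredients of this argument have precedents. Induction by shifts and derivatives comes from \cite{CEFN} and \cite{CE}. It was used for the Noetherian property of $\FI_G$ by Li \cite{L}, and axiomatized by Gan and Li \cite{GL}. The maximal submodule is a device of I.~S.~Cohen \cite{Co}. Splitting off one letter from a minimal counterexample is the idea behind arguments of Nash-Williams \cite{NW} and Pouzet \cite{P} on well-quasi-orders. Finally, the Hilbertian condition is a version for modules of the universally Noetherian algebras of Artin, Small and Zhang \cite{ASZ}; see also \cite{AZ}.

\section{Preliminaries}

\subsection{Elementary definitions}

Throughout, $k$ is a commutative Noetherian ring, and unadorned tensor products are over $k$. Modules are left modules unless we say otherwise. In a skew polynomial ring $A[x;\sigma,\delta]$, the map $\sigma$ is always an automorphism.

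A \textbf{$k$-category} is a small category $\C$ enriched in $k$-modules, and a \textbf{$\C$-module} is a $k$-linear functor from $\C$ to $k$-modules. A $k$-algebra is a $k$-category with one object. A module is \textbf{Noetherian} if its submodules satisfy the ascending chain condition, or equivalently if they are all finitely generated. If $E$ is a $\C$-module and $N$ is a $\D$-module, then
\[
(E\boxtimes N)(c,d):=E(c)\otimes N(d)
\]
is a module over $\C\otimes\D$.

\begin{definition}
A $\C$-module $E$ is \textbf{Hilbertian} if $E\boxtimes N$ is a Noetherian $\C\otimes\D$-module for every $k$-category $\D$ and every Noetherian $\D$-module $N$. The category $\C$ is \textbf{Hilbertian} if each representable module $\C(c,-)$ is.
\end{definition}

The submodules of a $\D$-module $N$ are the same as the submodules of $\bigoplus_d N(d)$ over the unital algebra $k\oplus\bigoplus_{d,d'}\D(d,d')$. It is therefore enough to test the definition when $\D$ is an algebra, as in the introduction.

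Taking $N=k$ shows that Hilbertian modules are Noetherian. Because $\boxtimes$ is right exact and associative, Hilbertian modules are closed under quotients, extensions, and external products. In particular, every finitely generated module over a Hilbertian category is Hilbertian.

We will need three classical facts about Noetherian modules. They go back to I.~S.~Cohen \cite{Co}, to Formanek and Jategaonkar \cite{FJ}, and to Hilbert and Hall \cite{Ha}, respectively. We include proofs of the forms that we use.

\begin{lemma}\label{zorn}
If a module $V$ is not Noetherian, then it has a submodule $J$ such that $J$ is not finitely generated and $V/J$ is Noetherian.
\end{lemma}

\begin{proof}
The submodules which are not finitely generated are closed under unions of chains. Let $J$ be a maximal one. Every larger submodule is finitely generated, so $V/J$ is Noetherian.
\end{proof}

\begin{lemma}\label{finite}
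Let $A\subseteq B$ be rings with $B=\sum_{i=1}^s Ab_i$. Suppose there are automorphisms $\sigma_i$ of $A$ with $b_ia=\sigma_i(a)b_i$ for all $a\in A$. Then every Noetherian $B$-module is Noetherian over $A$.
\end{lemma}

\begin{proof}
Let $V$ be a Noetherian $B$-module. By Noetherian induction, we may assume that its proper quotients are Noetherian over $A$. Cyclic $B$-modules are finitely generated over $A$, so by Zorn's lemma there is an $A$-submodule $U$ which is maximal among those containing no nonzero $B$-submodule. Every proper quotient of $V/U$ is then Noetherian, and hence so is $V/U$. Set $U_i=\{v\mid b_iv\in U\}$. Multiplication by $b_i$ embeds $V/U_i$ in $V/U$, semilinearly with respect to $\sigma_i$, so $V/U_i$ is Noetherian. The lemma follows because $\bigcap_iU_i=0$.
\end{proof}

\begin{lemma}\label{hall}
Let $A$ be a ring. Let $B$ be either a skew polynomial ring $A[x;\sigma,\delta]$, or a skew group ring $A\rtimes G$ with $G$ polycyclic-by-finite. If $N$ is a Noetherian $A$-module, then $B\otimes_AN$ is a Noetherian $B$-module.
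\end{lemma}

\begin{proof}
In the first case $B\otimes_AN=\bigoplus_{i\geq0}x^i\otimes N$. Given a submodule $U$, let $U_i\subseteq N$ consist of the coefficients of $x^i$ in the elements of $U$ of degree at most $i$. The $U_i$ form an increasing sequence of $A$-submodules, and two nested submodules with the same sequence are equal. Increasing sequences of submodules of $N$ satisfy the ascending chain condition, which proves this case.

The result follows for $A[x^{\pm1};\sigma]$, since a submodule is then determined by its intersection with $\bigoplus_{i\geq0}x^i\otimes N$. Now $G$ has a normal subgroup $G_0$ of finite index for which $B_0=A\rtimes G_0$ is an iterated extension of this kind. Thus $B_0\otimes_AN$ is Noetherian. As a $B_0$-module, $B\otimes_AN$ is a finite direct sum of twists of $B_0\otimes_AN$ by automorphisms.
\end{proof}

\subsection{The categories $\FI_{\C,E}$ and $\OI_{\C,E}$}

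Fix a $k$-category $\C$ and a $\C$-module $E$.

\begin{definition}\label{maindef}
The objects of the $k$-category $\FI_{\C,E}$ are the words $x=x_1\cdots x_n$, with $n\geq0$, in the objects of $\C$. The length $|x|=n$ is the \textbf{degree} of $x$. If $|y|=m$, we set
\begin{equation}\label{hom}
\Hom(x,y):=\bigoplus_{f:[n]\hookrightarrow[m]}\ \bigotimes_{i\in[n]}\C(x_i,y_{f(i)})\otimes\bigotimes_{j\notin\im f}E(y_j).
\end{equation}
Write a pure tensor in the summand of $f$ as $(f,\phi,e)$. The composite $(g,\psi,e')\circ(f,\phi,e)$ has underlying injection $gf$. It carries the morphism $\psi_{f(i)}\phi_i$ at $i$, the element $\psi_j(e_j)$ at $g(j)$ for $j\notin\im f$, and the element $e'_l$ at each $l\notin\im g$. The subcategory $\OI_{\C,E}$ has the same objects, and uses only the order-preserving $f$.
\end{definition}

Let $\W$ be either of these categories, and let $\D$ be any $k$-category. A \textbf{$\W$-module with coefficients in $\D$} is a $\W\otimes\D$-module $V$. We regard each $V(x)$ as a $\D$-module. It is important that $\D$ be arbitrary, because it will grow in the course of our induction. The \textbf{graded piece} $V_n$ is the $\C^{\otimes n}\otimes\D$-module formed by the $V(x)$ with $|x|=n$.

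\begin{definition}
Write $M(x)$ for the representable module $\W(x,-)$. A \textbf{free module} is a direct sum of modules of the form $M(x)\boxtimes\D(d,-)$. A module $V$ is \textbf{generated in degree $\leq r$} if it is generated by $V_0,\ldots,V_r$; for $r=-1$ this means that $V=0$. It is \textbf{degree-wise coherent} if there is an exact sequence
\[
0\to J\to F\to V\to0
\]
in which $F$ is free, and both $F$ and $J$ are generated in finite degree.
\end{definition}

Generation in finite degree is preserved by quotients and extensions. It is not preserved by submodules in general, but one has the following.

\begin{lemma}\label{kernel}
Let $0\to J\to V\to X\to0$ be exact. If $V$ is generated in finite degree and $X$ is degree-wise coherent, then $J$ is generated in finite degree.
\end{lemma}

\begin{proof}
Choose $0\to J'\to F\to X\to0$ as in the definition. Since $F$ is projective, the map to $X$ lifts to $\phi:F\to V$. Then $J/\phi(J')\cong V/\phi(F)$. Both this module and $\phi(J')$ are generated in finite degree.
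\end{proof}

\subsection{The shift and derivative functors}

In this subsection, all modules are $\OI_{\C,E}$-modules. For an object $c$ of $\C$ and a word $y$, we write $cy$ for their concatenation. There are two kinds of morphisms into $cy$.
\begin{enumerate}
\item[(i)] A morphism $\phi:c'\to c$ of $\C$ and a morphism $\alpha:x\to y$ can be placed side by side to give $\phi\otimes\alpha:c'x\to cy$.
\item[(ii)] An element $e\in E(c)$ gives a morphism $\iota_e:y\to cy$, with underlying injection $i\mapsto i+1$, which carries identities on the letters of $y$ and $e$ on the new letter. We may then form $\iota_e\circ\alpha$ for any $\alpha:x\to y$.
\end{enumerate}
An order-preserving injection either sends $1$ to $1$, or misses $1$. It follows that every morphism into $cy$ is a sum of morphisms of these two kinds.

\begin{definition}
Let $V$ be a module with coefficients in $\D$. Its \textbf{shift} $\Sigma V$ is the module with coefficients in $\C\otimes\D$ given by
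\[
(\Sigma V)(y)(c):=V(cy),
\]
on which morphisms act as in (i). We also view $E\boxtimes V$ as a module with coefficients in $\C\otimes\D$. The identity $(\phi\otimes\alpha)\circ\iota_e=\iota_{\phi(e)}\circ\alpha$ shows that
\[
\tau:E\boxtimes V\to\Sigma V,\qquad e\otimes v\mapsto\iota_e(v)
\]
is a map of such modules. We set $KV:=\ker\tau$. The \textbf{derivative} of $V$ is $DV:=\coker\tau$.
\end{definition}

Unlike the shift used in \cite{R}, this one retains the action of $\C$ on the new letter. That action is needed both for the third part of the next proposition and for applying the Hilbertian condition.

\begin{proposition}\label{derivative}
The derivative has the following properties.
\begin{enumerate}
\item For $r\geq0$, a module $V$ is generated in degree $\leq r$ if and only if $DV$ is generated in degree $\leq r-1$.
\item An exact sequence $0\to J\to F\to V\to0$ induces an exact sequence
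\[
KV\to DJ\to DF\to DV\to0.
\]
\item If $V$ is Noetherian, then so is $DV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $V$ is generated in degree $\leq r$. Then $V(cy)$ is spanned by the images of elements of degree at most $r$ under morphisms of the kinds (i) and (ii). Images of the second kind vanish in $DV$. Images of the first kind lie in the submodule of $\Sigma V$ generated by its pieces of degree at most $r-1$. This proves one direction of (1).

For the other direction, let $V'\subseteq V$ be generated by $V_0,\ldots,V_r$. The image of $\Sigma V'$ in $DV$ contains the pieces of degree at most $r-1$, so it is all of $DV$. That is,
\[
V(cy)=V'(cy)+\sum_{e\in E(c)}\iota_e(V(y))
\]
for all $c$ and $y$. Since $V_0=V'_0$, induction on the degree gives $V=V'$.

Statement (2) is the snake lemma, applied to the diagram with exact rows
\[
\begin{CD}
@. E\boxtimes J @>>> E\boxtimes F @>>> E\boxtimes V @>>> 0\\
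@. @VV{\tau}V @VV{\tau}V @VV{\tau}V\\
0 @>>> \Sigma J @>>> \Sigma F @>>> \Sigma V @>>> 0.
\end{CD}
\]
No flatness of $E$ is needed.

For (3), let $U$ be a submodule of $\Sigma V$ which contains $\im\tau$. Define $U^+\subseteq V$ by $U^+(\emptyset)=0$ and $U^+(cy)=U(y)(c)$. Morphisms of the first kind preserve $U^+$ because $U$ is a submodule, and those of the second kind do so because $U\supseteq\im\tau$. Thus $U^+$ is a submodule of $V$, and it determines $U$. A strictly ascending chain in $DV$ therefore gives one in $V$.
\end{proof}

\section{Degree-wise coherence and the Noetherian property}

\subsection{Noetherian modules are degree-wise coherent}

We begin with the step in which the hypothesis on $E$ is used. Nothing is assumed about $\C$ or $\D$, so finitely generated free modules need not be Noetherian.

\begin{theorem}\label{coherent}
Let $E$ be a Hilbertian $\C$-module. Then every Noetherian $\OI_{\C,E}$-module, with coefficients in any $k$-category $\D$, is degree-wise coherent.
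\end{theorem}

\begin{proof}
A Noetherian module $V$ is finitely generated, and so it is generated in degree $\leq r$ for some $r$. We induct on $r$, treating all $\D$ at once. If $r=-1$, then $V=0$.

Let $r\geq0$, and choose an exact sequence $0\to J\to F\to V\to0$ with $F$ free and generated in degree $\leq r$. Proposition \ref{derivative} gives an exact sequence
\[
KV\to DJ\to DF\to DV\to0
\]
of modules with coefficients in $\C\otimes\D$.

By the same proposition, $DV$ is Noetherian, and both $DV$ and $DF$ are generated in degree $\leq r-1$. The inductive hypothesis shows that $DV$ is degree-wise coherent. By Lemma \ref{kernel}, the kernel of $DF\to DV$ is generated in finite degree.

On the other hand, $E\boxtimes V$ is Noetherian, because $E$ is Hilbertian and $V$ is a Noetherian module over the $k$-category $\OI_{\C,E}\otimes\D$. Its submodule $KV$ is therefore finitely generated.

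It follows that $DJ$ is an extension of two modules which are generated in finite degree. By the first part of Proposition \ref{derivative}, $J$ is generated in finite degree.
\end{proof}

\subsection{The basis theorem}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
First let $V$ be an $\OI_{\C,E}$-module which is generated in finite degree. If $U$ is a submodule of $V_n$, then the submodule of $V$ that it generates has $n$-th piece equal to $U$. Hence every $V_n$ is Noetherian if $V$ is.

Conversely, suppose that every $V_n$ is Noetherian and that $V$ is not. By Lemma \ref{zorn}, there is a submodule $J$, not finitely generated, for which $V/J$ is Noetherian. Theorem \ref{coherent} shows that $V/J$ is degree-wise coherent. By Lemma \ref{kernel}, $J$ is generated by $J_0,\ldots,J_r$ for some $r$. Each $J_n\subseteq V_n$ is finitely generated, so $J$ is finitely generated, which is a contradiction. Together with Theorem \ref{coherent}, this settles the ordered case.

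Now let $V$ be an $\FI_{\C,E}$-module. Every injection is a permutation followed by an order-preserving injection. Therefore $V$ is generated in degree $\leq r$ if and only if its restriction to $\OI_{\C,E}$ is. Assume that this holds for some $r$.

If every $V_n$ is Noetherian, then the restriction of $V$ is Noetherian and degree-wise coherent. In particular, $V$ is Noetherian. Choose an exact sequence $0\to J\to F\to V\to0$ of $\FI_{\C,E}$-modules, with $F$ free and generated in finite degree. Lemma \ref{kernel}, applied to the restriction of this sequence, shows that $J$ is generated in finite degree. Thus $V$ is degree-wise coherent.

Finally, suppose that $V$ is Noetherian. As in the first paragraph, the $\mathfrak S_n$-stable submodules of $V_n$ satisfy the ascending chain condition. Let $A$ be the unital algebra attached to $\C^{\otimes n}\otimes\D$. Lemma \ref{finite}, applied to $A\subseteq A\rtimes\mathfrak S_n$, shows that $V_n$ is Noetherian.
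\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\C$ is Hilbertian and $E$ is finitely generated, so that $E$ is Hilbertian. Let $N$ be a Noetherian $\D$-module. The module $M(x)\boxtimes N$ is generated in degree $\leq|x|$. By \eqref{hom}, its $n$-th piece is a finite direct sum of modules
\[
H_1\boxtimes\cdots\boxtimes H_n\boxtimes N,
\]
where each $H_i$ is either $E$ or a representable $\C$-module. These are Noetherian, so $M(x)\boxtimes N$ is Noetherian by Theorem \ref{A}.

For the converse, note that the piece of degree one of a Noetherian module is Noetherian, with no hypothesis on $E$. Since $M(\emptyset)_1=E$ and $M(c)_1=\C(c,-)$, these $\C$-modules are Hilbertian if $M(\emptyset)$ and $M(c)$ are. In particular, $E$ is finitely generated.
\end{proof}

\begin{remark}
Higman's lemma \cite{Hi} was not used above, and it is in fact a special case. Let $Q$ be a well-quasi-order, let $\C$ be its linearization over a field $k$, and let $E$ be the constant module $k$. A submodule of $E\boxtimes N$ is an increasing function from $Q$ to the submodules of $N$. Given a strictly ascending chain $U^1\subset U^2\subset\cdots$, choose $q_a$ with $U^a(q_a)\neq U^{a+1}(q_a)$. Along a subsequence on which the $q_a$ increase, the modules $U^a(q_a)$ increase strictly. Hence $E$ is Hilbertian, and $M(\emptyset)$ is a Noetherian $\OI_{\C,E}$-module by Theorem \ref{A}. Its submodules correspond to the upward closed sets of words in $Q$.
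\end{remark}

\subsection{The hypothesis on $E$}

In view of Theorem \ref{ss}, one might expect Theorem \ref{A} to hold whenever $E$ is Noetherian. It does not. Our example combines Nagata's ring of infinite dimension with the torsion in tensor powers studied by Auslander \cite{Au}.

\begin{proposition}\label{sharp}
There are a Noetherian domain $k$, a $k$-category $\C$, and a $\C$-module $E$ such that $M(\emptyset)_n=E^{\boxtimes n}$ is Noetherian for every $n$, while the $\FI_{\C,E}$-module $M(\emptyset)$ is not Noetherian.
\end{proposition}

\begin{proof}
Take a polynomial ring over a field in variables $t_{j,i}$, where $j\geq2$ and $1\leq i\leq j$. Let $k$ be its localization at the complement of the union of the ideals $(t_{j,1},\ldots,t_{j,j})$. This is a Noetherian domain whose maximal ideals are the $\mi_j=(t_{j,1},\ldots,t_{j,j})$; see \cite[Exercise 9.6]{Ei}. The local ring at $\mi_j$ is regular of dimension $j$, and a nonzero element lies in only finitely many $\mi_j$.

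Set $Y_1=k$, and for $j\geq2$ set
\[
Y_j:=\coker\bigl(k\xrightarrow{(t_{j,1},\ldots,t_{j,j})}k^j\bigr).
\]
The displayed map is split injective at every prime other than $\mi_j$. Localize at $\mi_j$, and take the $a$-th tensor power of this two-term complex, where $a\leq j$. The result is a minimal free complex of length $a$ whose higher homology has finite length. It is acyclic by the acyclicity lemma \cite[Lemma 20.11]{Ei}, so $Y_j^{\otimes a}$ has depth $j-a$ at $\mi_j$ by the Auslander--Buchsbaum formula. Thus $Y_j^{\otimes a}$ is torsion-free for $a<j$, while $Y_j^{\otimes j}$ has a nonzero element killed by $\mi_j$.

Let $\C$ have objects $1,2,\ldots$, with $\C(i,j)=\Hom_k(Y_i,Y_j)$, and let $E(j)=Y_j$. For each $j\geq2$, the elements of $M(\emptyset)$ killed by $\mi_j$ form a nonzero submodule. The sum of these submodules is direct, so $M(\emptyset)$ is not Noetherian.

Now fix $n$, and let $U^1\subseteq U^2\subseteq\cdots$ be submodules of $W=E^{\boxtimes n}$. After localizing at $\mi_j$, the identity of $Y_i$ is a sum of maps which factor through $Y_1$, for every $i\neq j$. A localized submodule is therefore determined by its values on the finitely many words of length $n$ in the letters $1$ and $j$. So the chain stabilizes at each $\mi_j$. It remains to see that only finitely many $j$ need to be considered.

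If all of the $U^a$ are torsion over $k$, then they vanish at $\mi_j$ for $j>n$, because $W$ is torsion-free there. Otherwise, some $U^a$ contains an element which is not torsion. Applying a suitable tensor product of maps $Y_i\to k$, we find a nonzero element $c$ of $U^a(1\cdots1)\subseteq k$. Since $W$ is generated by $1\in W(1\cdots1)$, we have $U^a\supseteq cW$. Thus $U^a$ agrees with $W$ at all but finitely many $\mi_j$. In either case the chain stabilizes.
\end{proof}

\section{Applications}

To apply Theorem \ref{B}, we need examples of Hilbertian algebras. We provide these first, and then turn to symmetric ideals and to $G$-surjections.

\subsection{Hilbertian algebras}

The usual constructions of Noetherian algebras preserve the Hilbertian property. The arguments below are the standard ones, carried out with a module of coefficients; compare \cite[Section 4]{ASZ}. In all of them, $N$ denotes a Noetherian module over a $k$-algebra $\Lambda$.

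\begin{proposition}\label{closure}
A $k$-algebra $R$ is Hilbertian in each of the following cases.
\begin{enumerate}
\item There is a map $S\to R$, with $S$ Hilbertian, which makes $R$ a finitely generated left $S$-module.
\item $R=S[x;\sigma,\delta]$, where $S$ is Hilbertian and $\sigma,\delta$ are $k$-linear.
\item $R=kG$, where $G$ is polycyclic-by-finite.
\item $R$ has an exhaustive filtration $R_{\leq0}\subseteq R_{\leq1}\subseteq\cdots$ for which $\gr R$ is Hilbertian.
\item $R$ is $\N$-graded, and $R/gR$ is Hilbertian for some central homogeneous element $g$ of positive degree.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), $R\otimes N$ is already Noetherian over $S\otimes\Lambda$. Cases (2) and (3) follow from Lemma \ref{hall}, with $A=S\otimes\Lambda$ and $A=\Lambda$ respectively. In case (4), filter $R\otimes N$ by the images of the $R_{\leq i}\otimes N$. The associated graded module is a quotient of $(\gr R)\otimes N$, so it is Noetherian. Two nested submodules with the same associated graded module are equal.

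In case (5), put $P=R\otimes N$. By passing to components of top degree, it suffices to show that graded submodules are finitely generated. If they are not, the proof of Lemma \ref{zorn} gives a graded submodule $J$ which is not finitely generated, such that all graded submodules of $P/J$ are. Let $J'=\{p\in P\mid gp\in J\}$. Then $J'/J$ is finitely generated, and so is its quotient $gJ'/gJ$. Moreover $J/gJ'$ embeds in the Noetherian module $P/gP$. It follows that $J/gJ$ is finitely generated. As $g$ has positive degree, $J$ is finitely generated, which is a contradiction.
\end{proof}

In particular, finitely generated commutative algebras are Hilbertian. By (4), so are Weyl algebras, and enveloping algebras of Lie algebras which are finitely generated over $k$ as modules.

\begin{proposition}\label{pi}
Let $k$ be a field. A finitely generated PI algebra $R$ is Hilbertian if and only if it is left Noetherian.
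\end{proposition}

\begin{proof}
Suppose that $R$ is left Noetherian. Some product of prime ideals is zero, so $R$ has a finite filtration by left ideals whose factors are finitely generated modules over prime quotients of $R$. We may therefore assume that $R$ is prime.

Let $T\supseteq R$ be the trace ring of $R$. We use two standard facts from \cite[\S13.9]{MR}. Since $R$ is finitely generated, $T$ is a finite module over a finitely generated central subalgebra. Since $R$ is Noetherian, $T$ is generated as an $R$-module by finitely many central elements. The first fact shows that $T$ is Hilbertian. The second, with Lemma \ref{finite}, shows that $T\otimes N$ is Noetherian over $R\otimes\Lambda$. The same is then true of its submodule $R\otimes N$.
\end{proof}

Let $X$ be a projective scheme over a field $k$, with an automorphism $\sigma$ and a line bundle $\cL$. Set $\cL_n=\cL\otimes\sigma^*\cL\otimes\cdots\otimes(\sigma^{n-1})^*\cL$. Here and below, tensor products of two sheaves are over $\cO_X$. The bundle $\cL$ is \textbf{$\sigma$-ample} if, for every coherent sheaf $\cE$, one has $H^q(\cE\otimes\cL_n)=0$ for $q>0$ and $n\gg0$. The \textbf{twisted homogeneous coordinate ring} is
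\[
B(X,\cL,\sigma):=\bigoplus_{n\geq0}H^0(\cL_n),
\]
with product $a\cdot b=a\otimes(\sigma^n)^*b$ for $a$ of degree $n$. The next proof adapts the argument of Artin and Van den Bergh \cite{AV} that this ring is Noetherian.

\begin{proposition}\label{twisted}
If $\cL$ is $\sigma$-ample, then $B=B(X,\cL,\sigma)$ is Hilbertian.
\end{proposition}

\begin{proof}
One has $B^{\op}\cong B(X,\cL,\sigma^{-1})$, and $\cL$ is also $\sigma^{-1}$-ample \cite{Ke}. We may therefore let $B$ act on the right. As before, it is enough to consider graded submodules of $B\otimes N$.

Call a quasi-coherent sheaf of $\cO_X\otimes\Lambda$-modules \emph{small} if it is a subquotient of $\cE\otimes N'$, for some coherent sheaf $\cE$ and some Noetherian $\Lambda$-module $N'$. Small sheaves are Noetherian, because the coordinate rings of affine open subsets of $X$ are Hilbertian. A subsheaf $\cF\subseteq\cE\otimes N'$ is the union of its coherent $\cO_X$-subsheaves, so one of them generates it over $\Lambda$. Hence $\cF(m)$ is generated by its global sections for some $m$. These sections form a submodule of the Noetherian module $H^0(\cE(m))\otimes N'$.

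It follows that every small sheaf is a quotient of some $\cO_X(-m)\otimes N''$, with $N''$ Noetherian, and the kernel is again small. Descending induction on $q$ now gives $H^q(\cF\otimes\cL_n)=0$ for every small $\cF$, all $q>0$, and $n\gg0$.

Let $I$ be a graded submodule of $B\otimes N$. Each $I_n\subseteq H^0(\cL_n)\otimes N$ is Noetherian over $\Lambda$, and gives a map $\cL_n^{-1}\otimes I_n\to\cO_X\otimes N$. Let $\cF$ be the sum of the images, so that $I_m\subseteq H^0(\cF\otimes\cL_m)$ for all $m$. Since $\cF$ is Noetherian, the map $\bigoplus_{n\leq a}\cL_n^{-1}\otimes I_n\to\cF$ is surjective for some $a$. Its kernel is small. Therefore
\[
\bigoplus_{n\leq a}H^0(\cL_n^{-1}\otimes\cL_m)\otimes I_n\to H^0(\cF\otimes\cL_m)
\]
is surjective for $m\gg0$. As $\cL_n^{-1}\otimes\cL_m=(\sigma^n)^*\cL_{m-n}$, the image is $\sum_{n\leq a}I_nB_{m-n}$. Thus $I$ is generated by finitely many of the $I_n$, each of which is finitely generated.
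\end{proof}

\begin{corollary}\label{sklyanin}
The Sklyanin algebras of dimensions three and four attached to an elliptic curve are Hilbertian.
\end{corollary}

\begin{proof}
In dimension three, the quotient by one central element of degree three is the twisted homogeneous coordinate ring of a $\sigma$-ample bundle on the curve \cite{ATV}. In dimension four, the same is true of the quotient by two central elements of degree two \cite{SmS}. Apply Proposition \ref{twisted} and Proposition \ref{closure}(5).
\end{proof}

\subsection{Symmetric ideals}

For a $k$-algebra $R$, let $R^{\otimes\infty}$ be the direct limit of the algebras $R^{\otimes n}$ along the maps $a\mapsto a\otimes1$. Every injection $\N\to\N$ acts on it by moving the tensor factors. A left ideal of $\Lambda\otimes R^{\otimes\infty}$ is \textbf{symmetric} if it is stable under the finitely supported permutations.

\begin{proof}[Proof of Theorem \ref{Cthm}]
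Take $\C=E=R$. Then \eqref{hom} becomes $\Hom([n],[m])=\bigoplus_fR^{\otimes m}$, and an $\FI_{R,R}$-module with coefficients in $\Lambda$ is a module over the $\FI$-algebra $[n]\mapsto\Lambda\otimes R^{\otimes n}$. By Theorem \ref{B}, the modules $M([n])\boxtimes\Lambda$ are Noetherian. Hence so are all finitely generated modules.

Given a symmetric left ideal $I$, let $I_n$ be its preimage in $\Lambda\otimes R^{\otimes n}$. Every injection $[n]\to[m]$ extends to a finitely supported permutation, so the $I_n$ form a submodule of $M(\emptyset)\boxtimes\Lambda$. This submodule determines $I$, which gives the ascending chain condition. The listed algebras are Hilbertian by Propositions \ref{closure}, \ref{pi} and \ref{twisted}, and Corollary \ref{sklyanin}.
\end{proof}

\begin{remark}
The same proof, using $\OI_{R,R}$, applies to left ideals which are only stable under the increasing maps $\N\to\N$. Theorem \ref{Cthm} also shows that a finitely generated module has a resolution by finitely generated free modules. Thus, for each $p$, the $p$-th syzygies of all of its graded pieces come from finitely many up to symmetry. For polynomial rings this is a result of \cite{NR}.
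\end{remark}

\subsection{The category of $G$-surjections}

We recall the definition from \cite{SS2}. The objects of $\FS_G$ are the sets $[n]$. A morphism $[m]\to[n]$ is a pair $(f,\rho)$, where $f$ is a surjection and $\rho:[m]\to G$ is a function. Composition is given by $(g,\gamma)\circ(f,\rho)=(gf,\eta)$, with $\eta(i)=\gamma(f(i))\rho(i)$.

Theorem \ref{Dthm} follows from the next statement by taking $k=\mathbb Z$. The first step of the proof uses the lexicographic order on words, as in the treatment of surjections in \cite{SS1}. No order is placed on the group.

\begin{theorem}
If $G$ is polycyclic-by-finite, then the $k$-linearization of $\FS_G^{\op}$ is Hilbertian.
\end{theorem}

\begin{proof}
Let $N$ be a Noetherian module over a $k$-algebra $\Lambda$. Fix $r$, and let $P$ be the external product of $N$ with the module represented by $[r]$. A morphism $[n]\to[r]$ is a word $w\in[r]^n$ in which every letter occurs, together with a label from $G$ at each position. Thus
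\[
P([n])=\bigoplus_wP_w,\qquad P_w=k[G^n]\otimes N.
\]
Besides the action of $\Lambda$, we will use two kinds of induced maps.
\begin{enumerate}
\item[(a)] An element of $G^n$ multiplies the labels on the right. This preserves each $P_w$.
\item[(b)] For $p\leq q$, one may insert a copy of the $p$-th letter, with its label, directly after position $q$. This sends $P_w$ to $P_{w'}$, where $w'$ is the resulting word.
\end{enumerate}

For fixed $p$ and $q$, the map $w\mapsto w'$ strictly preserves the lexicographic order. Indeed, suppose that two words first differ at position $i$. If $i\leq q$, their images first differ at $i$. If $i>q$, the inserted letters agree, and the images first differ at $i+1$.

Given a submodule $U\subseteq P$, let $\ini(U)_w\subseteq P_w$ consist of the $w$-components of those elements of $U$ which have no component at a larger word. The family $(\ini(U)_w)_w$ is closed under $\Lambda$ and under the operations (a) and (b). Two nested submodules with the same family are equal. It is therefore enough to prove the ascending chain condition for families which are closed in this sense.

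The operations do not change the order in which the letters first occur. There are finitely many such orders, so after renaming the letters we may restrict to the words
\[
w=1\,u_1\,2\,u_2\cdots r\,u_r,\qquad u_j\text{ a word in the letters }1,\ldots,j.
\]
We call the $r$ displayed first occurrences \emph{pivots}. Let $Q$ be the direct sum of the $P_w$ over all these words. Sorting by the labels of the pivots gives a decomposition
\[
Q=\bigoplus_{\gamma\in G^r}Q_\gamma.
\]

Let $A$ be the ring of operators on $Q$ generated by $\Lambda$, the projections onto the $P_w$, and the following maps, each defined on a single $P_w$ and extended by zero: right multiplication of the label at a position which is not a pivot, and insertion of a copy of a pivot at a later position. Each $Q_\gamma$ is an $A$-submodule.

We claim that $Q_1$, where $1\in G^r$ is the identity, is Noetherian over $A$. Let $\C_j$ be the disjoint union of $j$ copies of the one-object category $kG^{\op}$. Let $E_j$ be the $\C_j$-module whose value on each object is $kG$, with the action by right multiplication. By Proposition \ref{closure} and Theorem \ref{B}, the $\OI_{\C_j,E_j}$-module $M_j:=M(\emptyset)$ is Hilbertian. Deleting the pivots identifies the part of $Q_1$ lying in $P_w$ with
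\[
(M_1\boxtimes\cdots\boxtimes M_r\boxtimes N)(u_1,\ldots,u_r).
\]
Every morphism of $\OI_{\C_j,E_j}$ acts here through $A$. Indeed, to insert a letter $i\leq j$ with label $g$ into $u_j$, we copy the $i$-th pivot, which has label $1$ and precedes $u_j$, and then multiply the new label by $g$. An $A$-submodule of $Q_1$ is thus a submodule of the Noetherian module $M_1\boxtimes\cdots\boxtimes M_r\boxtimes N$. This proves the claim.

For $h=(h_1,\ldots,h_r)\in G^r$, let $\theta_h$ be the operator on $Q$ which multiplies the label of every occurrence of the letter $j$ on the right by $h_j^{-1}$, for each $j$. This is an action of $G^r$. It commutes with $\Lambda$, with the projections, and with the insertions. It conjugates right multiplication by $g$ at an occurrence of $j$ to right multiplication by $h_jgh_j^{-1}$. Hence it normalizes $A$, and $Q$ is a module over $A\rtimes G^r$.

Since $\theta_hQ_1=Q_{h^{-1}}$, the module $Q$ is a quotient of $(A\rtimes G^r)\otimes_AQ_1$. The group $G^r$ is polycyclic-by-finite, so $Q$ is Noetherian by Lemma \ref{hall}. On each $P_w$, the operator $\theta_h$ is an operation of type (a). Every closed family therefore gives an $A\rtimes G^r$-submodule of $Q$, and closed families satisfy the ascending chain condition.
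\end{proof}

\end{document}
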